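# A short proof that one-variable equations in free groups are solvable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution set of a one-variable equation of positive degree in a free group is a finite union of points and cosets of cyclic subgroups, and it can be computed in polynomial time. We give a short elementary proof of this theorem of Bormotov, Gilman and Myasnikov. Marking one letter of a solution replaces the case analysis of cancellation patterns. A forest of cyclic subgroups then reduces two-parameter families of candidates to one-parameter families.

## 1. Introduction

Let $F\neq 1$ be a free group with a fixed finite basis, and let $|g|$ be the length of the reduced word for $g$. After free reduction and conjugation, a one-variable equation of degree $d\ge1$ has the form

$$E(x)=u_1x^{\varepsilon_1}u_2x^{\varepsilon_2}\cdots u_dx^{\varepsilon_d}=1, \tag{1}$$

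where $u_k\in F$, $\varepsilon_k=\pm1$, and $u_{k+1}\ne1$ whenever $k<d$ and $\varepsilon_{k+1}=-\varepsilon_k$. Put $m=\max(1,|u_1|,\dots,|u_d|)$.

**Theorem** (Bormotov–Gilman–Myasnikov [3]). *The solution set of (1) is a finite union of sets $\{uv^iw: i\in\mathbb Z\}$ with $u,v,w\in F$. These sets can be found in polynomial time.*

Here $v=1$ is allowed and gives a single solution.

### Previous work

Lyndon [9] described the solution set by words with several integer parameters. Lorents [8] announced the one-parameter description, and Appel [1] gave a proof that has a gap. Chiswell and Remeslennikov [4] gave a complete proof using coordinate groups, ultrapowers and length functions, but it yields no algorithm. Gilman and Myasnikov [7] obtained a weaker description using context-free languages. Ould Houcine [11] used limit groups to extend the description to torsion-free hyperbolic groups whose two-generator subgroups are free, and showed that this hypothesis is necessary.

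The simplest proof of the full theorem known to me is the original one [3], with stated running time $O(d^{11}m^9)$. The fastest algorithm I know is due to Ferens and Jeż [5]. For an equation of length $n$ it finds $O(n^2)$ sets in time $O(n^2d)$. It refines the method of [3], and its analysis is considerably more involved.

### What is new

The contribution is a simpler proof. We keep the outline of [3]: cover the solutions by two-parameter families, remove one parameter, and test the other. The first two steps, which contain most of the work, get new proofs.

* **Covering.** In [3] this step rests on a theory of pseudo-solutions, with inductions on cancellation sequences and a case analysis of the signs of three consecutive occurrences of $x$ (Lemmas 1–9 and 12–14 of the arXiv version). Lemmas 1 and 2 below replace all of it. We mark one letter of the solution and then make one distance comparison in the Cayley tree.
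* **Removing a parameter.** In [3] there are two separate rewriting arguments, according to whether the two periods are conjugate, and both keep track of changing coefficients. We give a single argument, based on the fact that a non-backtracking path in a forest repeats no vertex. Conjugacy appears only in the few lines that check that the graph is a forest.

The resulting algorithm is an exhaustive search taking $O(d^{11}m^5)$ operations on letters. This is within the bound stated in [3]. We do not attempt to match the speed of [5].

The other ingredients are classical. Marking a letter is in the spirit of Nielsen's cancellation method. Lemma 3 is a quantitative form of Baumslag's big powers lemma [2], proved by a periodicity argument of Fine–Wilf type [6]. Lemma 4 is essentially the one-parameter test of [3]. The forest is a union of Bass–Serre trees [12], and the freeness of two-generator subgroups behind it is also used in [3]. All six lemmas are proved in full.

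### Standard facts

We identify elements of $F$ with reduced words. The prefixes of $g$ are then the vertices of the geodesic $[1,g]$ in the Cayley tree. We assume only the following textbook facts (see [10, Chapter I]).

**(F1)** Every prefix of the reduced product $uv$ is a prefix of $u$ or equals $uz$ for a prefix $z$ of $v$.

**(F2)** Every $r\ne1$ is a reduced word $cr_0c^{-1}$ with $r_0$ cyclically reduced. For $k\neq0$ the word $cr_0^kc^{-1}$ is reduced, so $|r^k|$ increases strictly with $|k|$.

**(F3)** Call $p\ne1$ a *root* if it is not a proper power. Every $r\neq 1$ is a power of a root of length at most $|r|$, which can be found in quadratic time by trying the prefixes of $r_0$. The centralizer of a root $p$ and the normalizer of $\langle p\rangle$ both equal $\langle p\rangle$. In particular, commuting roots are equal or mutually inverse.

**(F4)** Two non-commuting elements of $F$ are a free basis of the subgroup they generate.

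## 2. Covering the solutions

Let $U=\{u_1^{\pm1},\dots,u_d^{\pm1}\}$. For $P,Q\in F$, let $C(P,Q)$ consist of

* all prefixes of elements of $U$, and
* all products $uz$, where $u\in U$ and $z$ is a **proper** prefix of $P$ or of $Q$.

**Lemma 1.** *Every solution $g\notin U$ can be written as $g=PQ^{-1}$ with $P,Q\in C(P,Q)$.*

*Proof.* Among the factorizations $g=PQ^{-1}$ without cancellation, choose one with $P\in C(P,Q)$ and $P$ as long as possible. The choice $P=1$ shows that one exists. We must show that $Q\in C(P,Q)$, and we may assume $Q\ne1$.

Mark the letter $a$ that follows $P$ in $g$. Thus $g=PaS^{-1}$ and $Q=Sa^{-1}$, both without cancellation. Write $g^{\varepsilon_k}=X_ka^{\varepsilon_k}Y_k^{-1}$, where $(X_k,Y_k)$ is $(P,S)$ if $\varepsilon_k=1$ and $(S,P)$ otherwise. Set $Y_0=Y_d$. Conjugating $E(g)=1$ gives

$$w_1a^{\varepsilon_1}w_2a^{\varepsilon_2}\cdots w_da^{\varepsilon_d}=1,$$

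where $w_k$ is the reduced word for $Y_{k-1}^{-1}u_kX_k$.

The word on the left is nonempty, so it contains two adjacent inverse letters. They do not both lie in one $w_k$. Nor are they both marked: if $\varepsilon_{k+1}=-\varepsilon_k$, then $Y_k=X_{k+1}$, so $w_{k+1}$ is conjugate to $u_{k+1}\ne1$. Hence, for some $k$, either $w_k^{-1}$ begins with $a^{\varepsilon_k}$ or $w_{k+1}$ begins with $a^{-\varepsilon_k}$.

It follows that there are $u\in U$ and $R\in\{P,S\}$ such that $P^{-1}uR$ begins with $a$, or $S^{-1}uR$ begins with $a^{-1}$. That is, $Pa$ or $Q$ is a prefix of $uR$. We now apply (F1), noting that $Pa\ne uS$ and $Q\ne uP$ because $g\notin U$.

If $Pa$ is a prefix of $uR$, then it is a prefix of $u$, or it equals $uz$ with $z$ a prefix of $P$ or a proper prefix of $S$. So $Pa\in C(Pa,S)$, contrary to the choice of $P$.

Therefore $Q$ is a prefix of $uR$. Then it is a prefix of $u$, or it equals $uz$ with $z$ a prefix of $S$ or a proper prefix of $P$. So $Q\in C(P,Q)$. ∎

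**Lemma 2.** *There is an explicit list of $O(d^2m^2)$ triples $(p,q,w)$, with $|p|,|q|,|w|\le16m$, such that every solution lies in one of the sets $\langle p\rangle\langle q\rangle w$.*

*Proof.* Include $(1,1,u)$ for each $u\in U$. Let $g\notin U$ be a solution. Lemma 1 gives a factorization $g=P_1P_2^{-1}$, elements $v_1,v_2\in U$, and a map $\varphi:\{1,2\}\to\{1,2\}$ such that, for $k=1,2$,

$$P_k\in[1,v_k]\quad\text{or}\quad P_k=v_kz\ \text{ with $z$ a proper prefix of }P_{\varphi(k)}.$$

In the Cayley tree, start at $1$ and read the words $v_k,\ v_{\varphi(k)},\ v_{\varphi^2(k)},\dots$ in succession. The vertices visited form a subtree $A_k$ containing $1$, and

$$A_k=[1,v_k]\cup v_kA_{\varphi(k)}.$$

We claim that $P_k\in A_k$ for both $k$. Choose $k$ maximizing $\operatorname{dist}(P_k,A_k)$, and suppose that this distance is positive. Then $P_k=v_kz$ as above, and

$$0<\operatorname{dist}(P_k,A_k)\le\operatorname{dist}(z,A_{\varphi(k)})<\operatorname{dist}(P_{\varphi(k)},A_{\varphi(k)}).$$

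The last inequality holds because the geodesic $[1,P_{\varphi(k)}]$ starts in the subtree $A_{\varphi(k)}$, has already left it at $z$, and continues beyond $z$. This contradicts the choice of $k$ and proves the claim.

Every self-map of a two-element set satisfies $\varphi^3=\varphi$. So the path defining $A_k$ reads $v_k$ and then repeats $v_{\varphi(k)}v_{\varphi^2(k)}$. Hence $P_k\in\langle t_k\rangle c_k$, where

$$t_k=v_k\,v_{\varphi(k)}v_{\varphi^2(k)}\,v_k^{-1}$$

and $c_k$ is represented by an initial segment of the unreduced word $v_kv_{\varphi(k)}v_{\varphi^2(k)}$. Thus $g\in\langle p\rangle\langle q\rangle w$ for

$$w=c_1c_2^{-1},\qquad p=t_1,\qquad q=wt_2w^{-1}.$$

These elements have lengths at most $6m$, $4m$ and $16m$, respectively. List them for all choices of $v_1,v_2,\varphi,c_1,c_2$. There are at most $(2d)^2\cdot4\cdot(3m+1)^2$ choices. ∎

## 3. One parameter

**Lemma 3.** *Let $n,L\ge1$ be integers. Let $r_1,\dots,r_n\in F$ have length at most $L$, with no two consecutive ones commuting. If $|r_1^{e_1}\cdots r_n^{e_n}|\le L$, then $|r_l^{e_l}|<9L$ for some $l$.*

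*Proof.* Suppose that $|r|,|s|\le L$, and that a power of $r$ and a power of $s$ have a common prefix of length $4L$. We show that $r$ and $s$ commute. Inverting $r$ or $s$ if necessary, assume that both powers are positive. Let $z_t$ be their common prefix of length $t$.

Write $r=cr_0c^{-1}$ as in (F2). Since $|c|\le L$, the word $z_{3L}$ is a prefix of $cr_0r_0r_0\cdots$. Hence $rz_t=z_{t+|r_0|}$ for $L\le t\le2L$. Likewise $sz_t=z_{t+|s_0|}$ in this range. Therefore

$$rsz_L=z_{L+|r_0|+|s_0|}=srz_L,$$

and $rs=sr$.

So when two consecutive factors of $r_1^{e_1}\cdots r_n^{e_n}$ are multiplied, fewer than $4L$ letters of each cancel. If every factor had length at least $9L$, more than $L$ letters of each would survive in the whole product. ∎

Fix $w\in F$ and substitute $x=yw$ in (1). Let $h_k$ be the product of all the constants to the left of the $k$-th occurrence of $y^{\pm1}$. Then

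$$E(yw)=(h_1yh_1^{-1})^{\varepsilon_1}\cdots(h_dyh_d^{-1})^{\varepsilon_d}\,E(w). \tag{2}$$

If $\varepsilon_{k+1}=-\varepsilon_k$, then $h_k^{-1}h_{k+1}$ is $u_{k+1}$ or $wu_{k+1}w^{-1}$. Thus

$$\varepsilon_{k+1}=-\varepsilon_k\ \Longrightarrow\ h_{k+1}\ne h_k. \tag{3}$$

Put $K=50d$, and let $M\ge m,|w|$ be an integer. All the $h_k$ and $E(w)$ have length at most $2dM$. Lemma 3 with $L=5dM$ therefore gives the following, since $9L+4dM<KM$.

**(∗)** *Suppose that $E(w)^{-1}$ is a nonempty product of factors $(hrh^{-1})^e$, each with $h\in\{h_1,\dots,h_d\}$ and $|r|\le M$, and that consecutive bases $hrh^{-1}$ do not commute. Then $|r^e|<KM$ for one of the factors.*

**Lemma 4.** *Let $p$ be a root and $M\ge m,|p|,|w|$. If some $p^iw$ with $|p^i|\ge KM$ is a solution, then every element of $\langle p\rangle w$ is a solution.*

*Proof.* Put $y=p^t$ in (2), with $t$ an integer variable. Whenever two adjacent bases commute, they are equal or mutually inverse by (F3). Merge their powers, and delete the result if its exponent is identically zero. Repeating this gives an identity

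$$E(p^tw)=r_1^{e_1t}\cdots r_n^{e_nt}\,E(w)\qquad(t\in\mathbb Z),$$

where each $r_l$ is some $h_kph_k^{-1}$, each $e_l$ is nonzero, and consecutive $r_l$ do not commute.

If $n\ge1$, then (∗) at $t=i$ gives $|p^i|\le|p^{e_li}|<KM$ for some $l$, a contradiction. So $n=0$, and $E(p^tw)$ does not depend on $t$. ∎

## 4. Two parameters

In this section $p$ and $q$ are non-commuting roots. Let $\Gamma$ be the graph whose vertices are the subgroups conjugate to $\langle p\rangle$ or $\langle q\rangle$, with one edge

$$\gamma_h:\quad h\langle p\rangle h^{-1}\longrightarrow h\langle q\rangle h^{-1}$$

for each $h\in F$. Paths may traverse edges in either direction.

**Lemma 5.** *The graph $\Gamma$ is a forest.*

*Proof.* Suppose that $\langle p\rangle$ and $\langle q\rangle$ are not conjugate. A cycle would alternate between conjugates of the two. By (F3), the quotients $h^{-1}h'$ for its cyclically consecutive edges $\gamma_h,\gamma_{h'}$ would be nontrivial powers of $p$ and of $q$ alternately. Their product is $1$, contradicting (F4).

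Suppose instead that $\langle q\rangle=b\langle p\rangle b^{-1}$. Then $b$ and $p$ do not commute. By (F4), the graph with vertex set $F$ and edges $h\to hp$ and $h\to hb$ is a forest. Contracting all the edges $h\to hp$ leaves a forest with edges $h\langle p\rangle\to hb\langle p\rangle$. By (F3), the map $h\langle p\rangle\mapsto h\langle p\rangle h^{-1}$ identifies this forest with $\Gamma$. ∎

**Lemma 6.** *Let $M\ge m,|p|,|q|,|w|$. If $p^iq^jw$ is a solution, then $\min(|p^i|,|q^j|)<3K^2M$.*

*Proof.* We may assume $i,j\ne0$. We first show:

**(†)** *One of $p^i,\ q^j,\ q^{j+i},\ q^{j-i}$ is nontrivial and has length less than $KM$.*

Put $p_k=h_kph_k^{-1}$ and $q_k=h_kqh_k^{-1}$. By (2),

$$E(w)^{-1}=(p_1^iq_1^j)^{\varepsilon_1}\cdots(p_d^iq_d^j)^{\varepsilon_d}.$$

Associate with the $k$-th factor the edge $\gamma_{h_k}$, traversed forwards if $\varepsilon_k=1$ and backwards otherwise. The factor is $p_k^iq_k^j$ or $q_k^{-j}p_k^{-i}$. In both cases its first power belongs to the subgroup at which the traversal starts, and its second to the subgroup at which it ends.

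Cut this sequence of $d$ edges wherever an edge does not start at the end of the previous one. The pieces are paths in $\Gamma$, and by (3) they do not backtrack. By Lemma 5, **no piece visits a vertex twice**.

At each interior vertex of a piece, multiply together the two powers that meet there. Say they come from factors $k$ and $k+1$.

* If $\varepsilon_{k+1}=-\varepsilon_k$, the product is $q_k^jq_{k+1}^{-j}$ or $p_k^{-i}p_{k+1}^i$. The two bases are conjugate roots generating the same subgroup, so they are equal by (F3). The product is $1$.
* If $\varepsilon_{k+1}=\varepsilon_k$, the product is $q_k^jp_{k+1}^i=q_k^{j\pm i}$ or $p_k^{-i}q_{k+1}^{-j}=q_{k+1}^{-j\pm i}$.

Delete the products that equal $1$. The powers at the two ends of each piece remain, since $i,j\ne0$. Consecutive remaining powers belong to different vertices. Within a piece this is because no vertex is repeated, and between pieces it is because of where we cut. So consecutive bases do not commute, by (F3). Now (∗) gives (†).

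If the element in (†) is $p^i$ or $q^j$, we are done. Otherwise $|q^{j-j'}|<KM$ for some $j'\in\{i,-i\}$. Write the same solution as $p^iq^{j'}w'$, where $w'=q^{j-j'}w$ has length at most $2KM$. Apply (†) to this expression, with $2KM$ in place of $M$. Because (†) provides a *nontrivial* element, one of $p^i,\ q^i,\ q^{2i}$ has length less than $2K^2M$. In the first case we are done. In the other two, $|q^i|<2K^2M$, so

$$|q^j|\le|q^{j'}|+|q^{j-j'}|<2K^2M+KM\le3K^2M.\qquad∎$$

## 5. Proof of the theorem

Put $B=48K^2m$. This is the bound of Lemma 6 for $M=16m$.

**Step 1.** List the triples $(p,q,w)$ of Lemma 2.

**Step 2.** Replace each triple by cosets, as follows. If $p$ and $q$ commute, take the coset $\langle r\rangle w$, where $r$ is a root of which both are powers (any basis letter if $p=q=1$). Otherwise replace $p$ and $q$ by their roots, which can only enlarge $\langle p\rangle\langle q\rangle w$, and take the cosets

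$$\langle p\rangle\,q^jw\quad\text{for }|q^j|<B,\qquad\qquad \langle p^iqp^{-i}\rangle\,p^iw\quad\text{for }|p^i|<B.$$

Each triple gives at most $4B$ cosets. Each has the form $\langle r\rangle s$ with $r$ a root and $|r|,|s|\le3B$. By Lemmas 2 and 6, every solution lies in one of these cosets.

**Step 3.** For each coset $\langle r\rangle s$, let $N$ be the least positive integer with $|r^N|\ge3KB$. If $E(r^Ns)=1$, output the whole coset. Otherwise output those elements $r^is$ with $|i|<N$ that satisfy $E(r^is)=1$.

By Lemma 4 with $M=3B$, Step 3 outputs exactly the solutions that lie in $\langle r\rangle s$. So the solution set is the union of the finitely many points and cosets that are output. Each of these has the form $\{uv^iw:i\in\mathbb Z\}$.

It remains to bound the time. Step 1 gives $O(d^2m^2)$ triples, and each gives $O(B)=O(d^2m)$ cosets. Each coset needs $O(KB)=O(d^3m)$ tests, since $N\le3KB$. Each test freely reduces a word of length $O(dKB)=O(d^4m)$, which takes linear time. These tests dominate the cost of building the lists. The total is $O(d^{11}m^5)$ operations on letters, which is polynomial in the length of the equation. ∎
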